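\documentclass[oneside,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{Critical knots by elementary means\\
\Large A short proof that stationary points of the M\"obius energy are analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Blatt, Reiter, and Schikorra that every stationary point $\gamma\in H^{3/2}(\R/\Z,\R^n)$ of the M\"obius energy is smooth in its arc-length parametrization. The critical step uses only the inequalities of H\"older and Minkowski and Plancherel's theorem. A single application of the inverse function theorem replaces the bootstrap, and shows that $\gamma$ is even real analytic.
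\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T=\R/\Z$. O'Hara's \emph{M\"obius energy} \cite{OH} of a closed curve $\gamma:\T\to\R^n$ is
\[
 E(\gamma)=\int_\T\int_{-1/2}^{1/2}
 \left(\frac1{|\gamma(x+w)-\gamma(x)|^2}-\frac1{d_\gamma(x+w,x)^2}\right)
 |\gamma'(x+w)|\,|\gamma'(x)|\dd w\dd x,
\]
where $d_\gamma$ is the length of the shorter arc between the two points. A curve of finite energy is \emph{stationary} if
\[
 \delta E(\gamma;h):=\lim_{\tau\to0}\frac{E(\gamma+\tau h)-E(\gamma)}{\tau}=0
 \qquad\text{for all }h\in C^\infty(\T,\R^n).
\]
The natural class for this problem is $H^{3/2}$: by \cite{B}, a curve parametrized by arc length has finite energy exactly when it is injective and lies in that space. Its tangent need not be continuous.

Smoothness of local minimizers goes back to Freedman, He, and Wang \cite{FHW} and He \cite{He}. Blatt, Reiter, and Schikorra \cite{BRS1} extended it to all stationary points by adapting the theory of half-harmonic maps \cite{DR,S}. Their first gain of regularity uses Lorentz spaces, three-term commutators, and Riesz potentials on Morrey spaces. It is followed by a bootstrap based on fractional product and chain rules. In \cite{BRS2} they gave a second proof of $C^{1,\alpha}$-regularity, which extends the theory of $W^{1/p,p}$-harmonic maps and also covers other scale-invariant energies. Starting from smoothness, Blatt and Vorderobermeier \cite{BV} obtained analyticity by the method of majorants.

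In this article we prove the theorems of \cite{BRS1} and \cite{BV} together, without any of these tools. We begin with the Euler--Lagrange equation. On $U=\T\times[-\frac12,\frac12]$ we use the measure $\mathrm d\mu=w^{-2}\dd x\dd w$, and we write
\[
 D_wf(x)=f(x+w)-f(x),\qquad \av f(x,w)=\int_0^1f(x+sw)\dd s,
\]
\begin{equation}\label{eq:cov}
\begin{aligned}
 \Cov(f,g)&=\av{f\cdot g}-\av f\cdot\av g\\
 &=\frac12\int_0^1\!\!\int_0^1\big(f(x+sw)-f(x+tw)\big)\cdot\big(g(x+sw)-g(x+tw)\big)\dd s\dd t.
\end{aligned}
\end{equation}
Recall that $f\in L^2$ belongs to $H^{1/2}$ if and only if $\iint_U|D_wf|^2\dd\mu<\infty$. Thus $\A:=H^{1/2}\cap L^\infty$ is an algebra. For a curve $\gamma$ parametrized by arc length we put
\[
 u=\gamma',\qquad m=\av u=\frac{D_w\gamma}{w},\qquad q=\Cov(u,u)=1-|m|^2 .
\]
With $G_i(q)=(1-q)^{-i}-1$ for $i=1,2$, we define
\begin{align*}
 Q(f,g)&=\iint_U\Cov(f,g)\dd\mu,\\
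 T(\varphi)&=\iint_U\Big(G_2(q)\,m\cdot\av\varphi-G_1(q)\,u(x)\cdot\varphi(x)\Big)\dd\mu .
\end{align*}

\begin{theorem}[Euler--Lagrange equation]\label{thm:EL}
Let $\gamma\in H^{3/2}(\T,\R^n)$ be parametrized by arc length and have finite energy. For every Lipschitz map $h:\T\to\R^n$ with $h'\in\A$,
\[
 \delta E(\gamma;h)=2Q(u,h')-2T(h').
\]
If $\gamma$ is stationary, there is a vector $b\in\R^n$ such that
\begin{equation}\label{eq:EL}
 Q(u,\varphi)=T(\varphi)-b\cdot\int_\T\varphi\qquad\text{for all }\varphi\in\A.
\end{equation}
\end{theorem}

From this equation we derive the main result.

\begin{theorem}[Stationary points are analytic]\label{thm:main}
Let $\gamma\in H^{3/2}(\T,\R^n)$ be a stationary point of $E$ parametrized by arc length. Then $\gamma$ is real analytic. In particular, $\gamma\in C^\infty$.
\end{theorem}

Stationary points given in other parametrizations are reduced to this case in the appendix. Theorem~\ref{thm:main} is the combination of the next two statements, which are proved in Sections~\ref{sec:initial} and~\ref{sec:analytic}.

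\begin{theorem}[Initial regularity]\label{thm:initial}
Under the hypotheses of Theorem~\ref{thm:main}, $u\in H^\sigma$ for every $\sigma<1$.
\end{theorem}

\begin{theorem}[Higher regularity]\label{thm:analytic}
Under the hypotheses of Theorem~\ref{thm:main}, if $u\in H^\sigma$ for some $\sigma\in(\frac34,1)$, then $u$ is real analytic.
\end{theorem}

For Theorem~\ref{thm:initial} we test \eqref{eq:EL} with an infinitesimal rotation of $u$, cut off by a tent function centred at a point $z$. We freeze the coefficient $u$ at the value $u(z)$ and take the $L^2$-norm \emph{with respect to $z$}. On one side this produces a dyadic Fourier block of $u$. On the other side it produces products of two differences of $u$, which H\"older's inequality controls. No decay estimate on small balls is needed.

For Theorem~\ref{thm:analytic} we show that, near $u$, the equation determines the high Fourier modes as a holomorphic function of finitely many low ones. The low modes of $u(\cdot+t)$ are analytic in $t$, and hence so is $u(\cdot+t)$.

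Several ingredients have a history. The splitting into $Q$ and $T$ comes from \cite{He}. Theorem~\ref{thm:EL}, the bi-Lipschitz bound behind it, and the use of antisymmetric matrices for this problem are essentially in \cite{BRS1}; see also \cite{B}. The covariance form of the energy is used in \cite{BRS2}. Lemma~\ref{lem:tan} is a version of the conservation law for sphere-valued maps \cite{Sh,Hel}, whose nonlocal form is due to Mazowiecka and Schikorra \cite{MS}. They combine it with a fractional div-curl lemma. That one can instead subtract a constant and estimate directly is an idea of Chang, Wang, and Yang \cite{CWY} for harmonic maps, recently developed in \cite{DF}. Finally, Section~\ref{sec:analytic} joins Angenent's parameter trick \cite{A} to a reduction to low modes in the spirit of Hale and Raugel \cite{HR}. What we add is the averaged estimate of Lemma~\ref{lem:block} and the observation that it leads directly to a space in which this reduction works. None of the results just cited is used in the proofs.

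We do use that the leading term $Q$ is bilinear. The degenerate energies treated in \cite{BRS2} are therefore not covered.

\paragraph*{Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $\hat f_k$ for Fourier coefficients. Constants implicit in $\lesssim$ may depend on $\gamma$ and on the exponent $\sigma$. Other dependencies are stated.

\section{Euler--Lagrange equation: Proof of Theorem~\ref{thm:EL}}

Let $\gamma$ be as in Theorem~\ref{thm:EL}. Two lemmas show that $Q$ and $T$ are well defined.

\begin{lemma}[Chords]\label{lem:chord}
There is $c_0\in(0,1]$ with $|m|\ge c_0$ on $U$. Consequently $0\le G_i(q)\lesssim q$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov},
\[
 q(x,w)\le\frac12\int_\T\int_{-|w|}^{|w|}\frac{|D_tu(y)|^2}{t^2}\dd t\dd y,
\]
which tends to $0$ as $w\to0$. Hence there is $\delta>0$ with $|m|^2\ge\frac12$ for $|w|\le\delta$. For $\delta\le|w|\le\frac12$ the claim follows by compactness, provided $\gamma$ is injective. Suppose $\gamma(x_0)=\gamma(y_0)$ with $x_0\ne y_0$. Near $(x_0,y_0)$ the nonnegative integrand of $E$ is then at least $(|x-x_0|+|y-y_0|)^{-2}-C$. This is not integrable, contradicting $E(\gamma)<\infty$.
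\end{proof}

\begin{lemma}[The leading term]\label{lem:Q}
There are a function $\kappa:[-\frac12,\frac12]\to[0,1]$ and numbers $\lambda_k\gtrsim|k|$, with $\lambda_0=0$, such that for $f,g\in H^{1/2}$ we have $\Cov(f,g)\in L^1(\mu)$ and
\[
 Q(f,g)=\iint_U\kappa(w)\,D_wf\cdot D_wg\dd\mu=\sum_{k\in\Z}\lambda_k\,\hat f_k\cdot\hat g_{-k}.
\]
\end{lemma}

\begin{proof}
By polarization we may take $f=g$ real, so that all integrands are nonnegative. The integral of \eqref{eq:cov} over $x$ is $\frac12\int_0^1\int_0^1\|D_{(s-t)w}f\|_2^2\dd s\dd t$. Taking $(s-t)w$ as a new variable gives the first formula, with
\[
 \kappa(w)=\frac12\iint_{\{s,t\in[0,1]\,:\,|s-t|\ge2|w|\}}|s-t|\dd s\dd t.
\]
Plancherel's theorem gives the second, with $\lambda_k=\int_{-1/2}^{1/2}\kappa(w)\,4\sin^2(\pi kw)\,w^{-2}\dd w$. Since $\kappa\ge\kappa(\frac14)>0$ on $[-\frac14,\frac14]$, the range $|w|\le1/(4|k|)$ alone yields $\lambda_k\gtrsim|k|$.
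\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
Put $\varphi=h'$, $u_\tau=u+\tau\varphi$, and $\rho_\tau=|u_\tau|$, where $|\tau|\,\|\varphi\|_\infty\le c_0/2$. Then $\rho_\tau\ge\frac12$ and $\av{\rho_\tau}\ge|\av{u_\tau}|\ge c_0/2$. In this computation constants may depend on $h$.

The two arcs of $\gamma+\tau h$ between $x$ and $x+w$ have lengths $|w|\av{\rho_\tau}=|w|+O(\tau)$ and $1-|w|+O(\tau)$. The first is the shorter one outside a strip of area $O(\tau)$, on which both lengths are $\frac12+O(\tau)$. Therefore
\[
 E(\gamma+\tau h)=\iint_U\Phi_\tau\dd\mu+O(\tau^2),\qquad
 \Phi_\tau=\big(|\av{u_\tau}|^{-2}-\av{\rho_\tau}^{-2}\big)\rho_\tau(x)\rho_\tau(x+w).
\]
Since $\av{\rho_\tau^2}=\av{|u_\tau|^2}$, we can write
\[
 \Phi_\tau=\big(\Cov(u_\tau,u_\tau)-\Cov(\rho_\tau,\rho_\tau)\big)\,
 \frac{\rho_\tau(x)\rho_\tau(x+w)}{|\av{u_\tau}|^2\av{\rho_\tau}^2}.
\]
The fraction and its $\tau$-derivative are bounded. The functions $u_\tau$, $\rho_\tau$, and their $\tau$-derivatives are Lipschitz functions of $(u,\varphi)$, uniformly in $\tau$. So \eqref{eq:cov} gives
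\[
 |\Phi_\tau|+|\partial_\tau\Phi_\tau|\lesssim\Cov(u,u)+\Cov(\varphi,\varphi)\in L^1(\mu),
\]
and we may differentiate under the integral sign. At $\tau=0$,
\[
 \partial_\tau\Phi_\tau
 =2\av{u\cdot\varphi}-2|m|^{-4}m\cdot\av\varphi
 +G_1(q)\big((u\cdot\varphi)(x)+(u\cdot\varphi)(x+w)\big).
\]
The first two terms add up to $2\Cov(u,\varphi)-2G_2(q)\,m\cdot\av\varphi$. The last two have equal integrals, because $(x,w)\mapsto(x+w,-w)$ preserves $\mu$ and $q$. This proves the formula for $\delta E$.

Now let $\gamma$ be stationary, and define $b$ by $T(e)=b\cdot e$ for constant $e\in\R^n$. For smooth $\varphi$, the choice $h'=\varphi-\int_\T\varphi$ gives \eqref{eq:EL}. Moreover, if $\varphi_i$ is bounded in $\A$ and $\varphi_i\to\varphi$ almost everywhere, then
\begin{equation}\label{eq:cont}
 Q(u,\varphi_i)\to Q(u,\varphi),\qquad T(\varphi_i)\to T(\varphi).
\end{equation}
The first limit follows from weak convergence in $H^{1/2}$. The second follows from dominated convergence, as $q\in L^1(\mu)$. Mollification now extends \eqref{eq:EL} to all $\varphi\in\A$.
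\end{proof}

\section{Initial regularity: Proof of Theorem~\ref{thm:initial}}\label{sec:initial}

We measure regularity in two ways, by dyadic Fourier blocks and by an $L^4$-modulus of continuity:
\[
 P_jf=\sum_{2^{j-1}\le|k|<2^j}\hat f_k\,e^{2\pi ikx}\quad(j\ge1),
 \qquad \omega_f(t)=\sup_{|w|\le t}\|D_wf\|_4\quad(t>0).
\]
A trigonometric polynomial $g$ with $2^j$ frequencies satisfies $\|g\|_\infty\le2^{j/2}\|g\|_2$ by Cauchy--Schwarz, and hence $\|g\|_4\le2^{j/4}\|g\|_2$. Taking $g=D_wP_jf$ and summing over $j$, we get
\begin{equation}\label{eq:bern}
 \omega_f(t)\lesssim\sum_{j\ge1}\min(1,2^jt)\,2^{j/4}\|P_jf\|_2 .
\end{equation}
We shall combine this with the following bound, obtained by summing two geometric series:
\begin{equation}\label{eq:geom}
 \sum_{j\ge1}\min(1,2^jt)\,2^{j/4}\,2^{-\sigma j}\lesssim t^{\sigma-1/4}
 \qquad\text{for }t>0,\ \tfrac14<\sigma<\tfrac54 .
\end{equation}
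Also, \eqref{eq:cov} and Minkowski's inequality show that
\begin{equation}\label{eq:qL2}
 \|\Cov(f,f)(\cdot,w)\|_2\le\omega_f(|w|)^2 .
\end{equation}
From now on $\gamma$ is stationary and $\omega=\omega_u$. For a Lipschitz function $\phi:\T\to\R$, we define the vector $Q(u,\phi)\in\R^n$ componentwise and put
\[
 \Gamma(\phi)=\|\phi\|_1+\iint_Uq(x,w)\int_0^1|D_{sw}\phi(x)|\dd s\dd\mu .
\]

\subsection{The tangential part}

The Euler--Lagrange equation enters this section only through the next lemma.

\begin{lemma}[Conservation law]\label{lem:tan}
For every antisymmetric matrix $\Omega$ of operator norm at most $2$,
\[
 \Big|\iint_U\kappa(w)\,D_w\phi\;\big(D_wu\cdot\Omega u(x)\big)\dd\mu\Big|\lesssim\Gamma(\phi).
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:EL} with $\varphi=\phi\,\Omega u\in\A$. We have $D_w\varphi=\phi(x+w)\,\Omega D_wu+D_w\phi\,\Omega u(x)$, and $\xi\cdot\Omega\xi=0$ for all $\xi\in\R^n$. By Lemma~\ref{lem:Q}, the integral to be estimated is therefore $Q(u,\varphi)$. Antisymmetry also gives $u\cdot\varphi=0$ and
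\[
 m\cdot\av\varphi=m\cdot\Omega\big(\av{\phi u}-\phi(x)m\big)
 =m\cdot\Omega\int_0^1D_{sw}\phi(x)\,u(x+sw)\dd s .
\]
As $|m|\le|u|=1$ and $G_2(q)\lesssim q$, the right-hand side of \eqref{eq:EL} is bounded by a multiple of $\Gamma(\phi)$.
\end{proof}

\subsection{Adding the normal part}

The component of $D_wu$ along $u$ is quadratic, because $|u|=1$. We can thus recover all of $Q(u,\phi)$, up to quadratic errors, using constant matrices only.

\begin{lemma}[Freezing]\label{lem:freeze}
Uniformly in the unit vector $a\in\R^n$,
\[
 |Q(u,\phi)|\lesssim\Gamma(\phi)+\iint_U|D_w\phi|\,|D_wu|\,\big(|D_wu|+|u(x)-a|\big)\dd\mu .
\]
\end{lemma}

\begin{proof}
For a unit vector $e$ let $\Omega y=(a\cdot y)e-(e\cdot y)a$. Write $p=u(x)$ and $\xi=D_wu(x)$. Since $|p+\xi|=|p|=1$, we have $\xi\cdot p=-\frac12|\xi|^2$. Hence
\begin{align*}
 \xi\cdot e-\xi\cdot\Omega p
 &=(1-a\cdot p)(\xi\cdot e)+(e\cdot p)(\xi\cdot a)\\
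 &=\big((p-a)\cdot p\big)(\xi\cdot e)+(e\cdot p)\big(\xi\cdot(a-p)-\tfrac12|\xi|^2\big).
\end{align*}
This is at most $2|\xi|\,|p-a|+\frac12|\xi|^2$ in absolute value. Multiply by $\kappa(w)D_w\phi$ and integrate against $\mu$. The term $\xi\cdot e$ gives $e\cdot Q(u,\phi)$, and Lemma~\ref{lem:tan} bounds the contribution of $\xi\cdot\Omega p$. Now take the supremum over $e$.
\end{proof}

Averaging Lemma~\ref{lem:freeze} over translations gives the central estimate, which we prove in Section~\ref{sec:block}.

\begin{lemma}[Quadratic estimate]\label{lem:block}
For all $j\ge1$ and $r=2^{-j-1}$,
\[
 \|P_ju\|_2\lesssim r+\int_0^{1/2}\min(r,w)\,\omega(w)\,\omega(r+w)\,\frac{\mathrm dw}{w^2}.
\]
\end{lemma}

\subsection{Conclusion of the proof of Theorem~\ref{thm:initial}}

Since $u\in H^{1/2}$, we have $2^{j/2}\|P_ju\|_2\to0$. In \eqref{eq:bern}, any finite number of terms contributes $O(t)$, and the remaining ones are handled by \eqref{eq:geom} with exponent $\frac12$. This shows $\omega(t)=o(t^{1/4})$. So for each $\eps>0$ there is $\delta\in(0,\frac12)$ with
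\begin{equation}\label{eq:small}
 \omega(w)\le\eps\,w^{1/4}\qquad\text{for }0<w\le\delta .
\end{equation}
Fix $\sigma\in(\frac12,1)$. For $\eta>0$ the number
\[
 M=\sup_{j\ge1}\frac{\|P_ju\|_2}{2^{-\sigma j}+\eta\,2^{-j/2}}
\]
is finite. By \eqref{eq:bern} and \eqref{eq:geom},
\begin{equation}\label{eq:M}
 \omega(t)\lesssim M\big(t^{\sigma-1/4}+\eta\,t^{1/4}\big)\qquad\text{for }t>0.
\end{equation}
Split the integral in Lemma~\ref{lem:block} at $w=\delta$. For $w>\delta$ use $\omega\le2$. For $w\le\delta$ apply \eqref{eq:small} to $\omega(w)$ and \eqref{eq:M} to $\omega(r+w)$. This gives
\begin{align*}
 \|P_ju\|_2
 &\lesssim\frac r\delta+\eps M\int_0^\infty\min(r,w)\big((r+w)^{\sigma-1/4}+\eta\,(r+w)^{1/4}\big)\frac{\mathrm dw}{w^{7/4}}\\
 &\lesssim\frac r\delta+\eps M\big(r^\sigma+\eta\,r^{1/2}\big).
\end{align*}
In the last step we rescaled $w$ by $r$; the integral converges because $\sigma<1$. It follows that $M\le C/\delta+C\eps M$, with $C$ independent of $\eps$, $\delta$, and $\eta$.

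Choose $\eps=1/(2C)$. This fixes $\delta$ independently of $\eta$, and $M\le2C/\delta$. Letting $\eta\to0$, we obtain $\|P_ju\|_2\lesssim2^{-\sigma j}$ for all $j$. As $\sigma<1$ was arbitrary, the theorem follows.\qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

Let $\phi$ be the periodic tent function given by $\phi(x)=\max(1-|x|/r,0)$ for $|x|\le\frac12$. Then
\[
 \|\phi\|_1=r,\qquad \|D_w\phi\|_1\le2\min(r,|w|),\qquad
 \hat\phi_k=r\Big(\frac{\sin\pi kr}{\pi kr}\Big)^2 .
\]
By Lemma~\ref{lem:Q}, the function $\Psi(z)=Q(u,\phi(\cdot-z))$ has Fourier coefficients $\lambda_k\hat\phi_k\hat u_k$. For $2^{j-1}\le|k|<2^j$ we have $\frac14\le|k|r<\frac12$, so $\lambda_k\hat\phi_k\gtrsim1$. Thus
\begin{equation}\label{eq:lower}
 \|P_ju\|_2\lesssim\|\Psi\|_2 .
\end{equation}
For almost every $z$ we apply Lemma~\ref{lem:freeze} to $\phi(\cdot-z)$ with $a=u(z)$. Replacing $x$ by $x+z$ in the integrals, we find
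\begin{align*}
 |\Psi(z)|\lesssim r&+\iint_Uq(x+z,w)\int_0^1|D_{sw}\phi(x)|\dd s\dd\mu\\
 &+\iint_U|D_w\phi(x)|\,|D_wu(x+z)|\,\big(|D_wu(x+z)|+|D_xu(z)|\big)\dd\mu .
\end{align*}
Here we may take $|x|\le\frac12$, and then $D_w\phi(x)\ne0$ forces $|x|\le r+|w|$.

Now take the $L^2$-norm in $z$ and move it inside the integrals by Minkowski's inequality. In the first integral, $\|q(\cdot,w)\|_2\le\omega(|w|)^2$ by \eqref{eq:qL2}. In the second, H\"older's inequality bounds the $L^2$-norm of the factors containing $u$ by
\[
 \omega(|w|)\big(\omega(|w|)+\omega(|x|)\big)\le2\,\omega(|w|)\,\omega(r+|w|).
\]
In both cases, integration in $x$ contributes at most $2\min(r,|w|)$. Together with \eqref{eq:lower}, this proves the lemma.\qed

\section{Higher regularity: Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}

A map between open subsets of complex Banach spaces is called \emph{holomorphic} if it is continuously Fr\'echet differentiable over $\C$. By Cauchy's estimates, uniform limits of holomorphic maps are holomorphic. We use the inverse function theorem in this form \cite[(10.2.5)]{D}: if $F$ is holomorphic near $u$ and $DF(u)$ is an isomorphism, then $F$ maps some open neighbourhood of $u$ bijectively onto an open neighbourhood of $F(u)$, with holomorphic inverse.

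Let $X=H^\sigma(\T,\C^n)$, which embeds into $C^0$. Extend the dot product bilinearly to $\C^n$, and put $q_v=\Cov(v,v)$ for $v\in X$. The maps $v\mapsto\av v$ and $v\mapsto q_v$ are a continuous linear and a continuous quadratic map from $X$ into continuous functions on $U$. Since $1-q_u\ge c_0^2$, there is an open ball $B\subset X$ centred at $u$ on which $|1-q_v|\ge c_0^2/2$. For $v\in B$ define
\[
 N(v)(x)=\int_{-1/2}^{1/2}\left(\int_0^1\big(G_2(q_v)\av v\big)(x-sw,w)\dd s-G_1\big(q_v(x,w)\big)\,v(x)\right)\frac{\mathrm dw}{w^2}.
\]

\begin{lemma}[The nonlinearity]\label{lem:N}
The map $N:B\to L^2(\T,\C^n)$ is well defined and holomorphic.
\end{lemma}

\begin{proof}
Uniformly for $v\in B$ we have $\|v\|_\infty\lesssim1$, $|G_i(q_v)|\lesssim|q_v|$, and $\|P_jv\|_2\lesssim2^{-\sigma j}$. By \eqref{eq:bern}--\eqref{eq:qL2}, the large bracket in the definition of $N(v)$ has $L^2$-norm in $x$ at most a constant times
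\[
 \|q_v(\cdot,w)\|_2\le\omega_v(|w|)^2\lesssim|w|^{2\sigma-1/2}.
\]
This is integrable against $w^{-2}\dd w$, because $\sigma>\frac34$. Hence $N$ is the uniform limit on $B$, as $\eps\to0$, of the maps $N_\eps:B\to L^2$ obtained by integrating only over $|w|\ge\eps$. Each $N_\eps$ is holomorphic, since it is composed of bounded linear maps and of products and inverses in the Banach algebra $C(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By Fubini's theorem, $T(\varphi)=\int_\T N(u)\cdot\varphi$. Testing \eqref{eq:EL} with trigonometric functions therefore gives
\begin{equation}\label{eq:fourier}
 \lambda_k\hat u_k=\widehat{N(u)}_k\qquad\text{for }k\ne0.
\end{equation}
For $J\ge1$ define
\[
 S_Jf=\sum_{|k|>J}\lambda_k^{-1}\hat f_k\,e^{2\pi ikx},\qquad F(v)=v-S_JN(v).
\]
Since $\lambda_k\gtrsim|k|$, we have $\|S_J\|_{L^2\to X}\lesssim J^{\sigma-1}\to0$. Fix $J$ so large that $\|S_J\,DN(u)\|_{X\to X}<1$. Then $F:B\to X$ is holomorphic and $DF(u)$ is an isomorphism. So $F$ has a holomorphic local inverse $F^{-1}:W\to V$, where $V\ni u$ and $W\ni F(u)$ are open.

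Translations act continuously on $X$, so $u(\cdot+t)\in V$ for small real $t$. Both $N$ and $S_J$ commute with translations. Hence \eqref{eq:fourier} gives
\[
 F\big(u(\cdot+t)\big)=p(t),\qquad\text{where}\quad
 p(t)(x)=\sum_{|k|\le J}\hat u_k\,e^{2\pi ik(x+t)} .
\]
The map $p:\C\to X$ is entire. Thus $t\mapsto F^{-1}(p(t))$ is holomorphic on a disc around $0\in\C$, and it equals $u(\cdot+t)$ for small real $t$. Evaluation at a point $x$ is a bounded linear map on $X$. Consequently $t\mapsto u(x+t)$ is real analytic near $0$ for every $x\in\T$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Appendix: Other parametrizations}

In \cite{BRS1} the first variation is defined at every injective Lipschitz curve $\gamma_0\in H^{3/2}$ with $|\gamma_0'|\ge c>0$. Suppose such a curve is stationary. We check that Theorem~\ref{thm:main} applies to its arc-length parametrization.

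By scale invariance we may assume that $\gamma_0$ has length one. Then $\ell(x)=\int_0^x|\gamma_0'|$ is a bi-Lipschitz homeomorphism of $\T$ with $\ell',1/\ell'\in\A$. The algebra $\A$ is preserved by bi-Lipschitz changes of variable. So $h\mapsto h\circ\ell^{-1}$ is an isomorphism of the space of Lipschitz maps on $\T$ with derivative in $\A$. In particular, $\gamma=\gamma_0\circ\ell^{-1}\in H^{3/2}$.

Given $h\in C^\infty(\T,\R^n)$, let $h_i$ be mollifications of $h\circ\ell$, and put $\tilde h_i=h_i\circ\ell^{-1}$. Since $E$ does not depend on the parametrization, $\delta E(\gamma;\tilde h_i)=\delta E(\gamma_0;h_i)=0$. The derivatives $\tilde h_i'$ are bounded in $\A$ and converge almost everywhere to $h'$. Theorem~\ref{thm:EL} and \eqref{eq:cont} give $\delta E(\gamma;h)=0$. Thus $\gamma$ is stationary, and therefore analytic.

\end{document}
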